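# Static and dynamical black holes with arbitrary scalar coupling in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact solutions for a scalar field with arbitrary nonminimal coupling $\xi\neq0$, interacting with axions and a Maxwell field in any dimension $D\geq4$. For $0<\xi\leq1/4$ they include AdS black holes with planar, spherical and hyperbolic horizons. In the static planar family the mass, the electric charge and the axionic charge are independent. This lets us prove that a continuous transition to a hairy phase occurs at finite charge density, for every scalar dimension above the unitarity bound. We also find time-dependent black holes, apparently the first exact ones of this kind away from conformal coupling, which lose or acquire hair at constant mass. Within our ansatz, we show that the planar family is exhaustive for nonconformal $0<\xi<1/4$. Finally, we obtain spherical black holes without axions, for any sign of the cosmological constant.

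## 1. Introduction

In gauge/gravity duality, a phase with a condensate is described by a black hole with scalar hair [1], and its approach to equilibrium by a time-dependent black hole. Both are usually found numerically. The classic exact examples rely on a conformally coupled scalar: the BBMB solution [2], its extensions with a cosmological constant [3], and their planar version supported by axions [4]. Their phases were studied in [3–5].

Caldarelli, Charmousis and Hassaïne [6] showed that conformal coupling is not needed, by finding exact black holes for arbitrary $\xi$. These are static and planar, and a constraint ties the mass to the electric and axionic charges. For $D>4$, only neutral solutions were given explicitly.

Fan and Lü then found neutral one-parameter planar black holes for any $\xi$ and $D$ [7], and a one-parameter dyonic family in $D=4$ appeared in [8]. For minimally coupled scalars, a gauge coupling function is known to free the electric charge [9,10], and a three-parameter axionic family is known at one value of the scalar mass [11]. The spherical families of [9,12] all have the falloff $\Phi\sim r^{3-D}$. Time-dependent solutions were obtained by letting the scalar charge depend on advanced time [7,10,13,14]. Their mass changes with time, and in [7] the method succeeded only at conformal coupling. Exact relaxation without external driving is known for a massless scalar [15].

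Which of these restrictions are needed when $\xi$ is arbitrary? We obtain the following results for every $D\geq4$.

1. With the scalar potential of [6], there are static planar black holes with three independent parameters, and spherical and hyperbolic ones with independent mass and charge.
2. There are exact time-dependent solutions for every $\xi\ne0$. For $(D-1)/4D<\xi<1/4$ they include black holes that obey source-free boundary conditions and conserve their mass.
3. For nonconformal $0<\xi<1/4$, we determine all theories in which our planar ansatz, static or not, has three free parameters. They all require a gauge coupling function, which explains the constraint in [6].
4. For $(D-3)/(4D-8)<\xi<1/4$ and suitable couplings, the hairy planar black holes exist precisely below a critical temperature, where they dominate the bald ones.

A Weyl rescaling turns any minimally coupled solution into one with $\xi\neq0$, at the price of a complicated potential. Our results go beyond this, because $\xi$ here fixes a frame-independent quantity: the exponent in $\Phi\sim r^{-\Delta}$, which takes every positive value.

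As in [6–10], the couplings are reconstructed from a scalar profile. The profile and its potential are those of stealth fields [16,17]. Curved horizons are supported by the hedgehog of a global monopole [18], or by the Maxwell field alone.

Section 2 presents the theories and their solutions. Section 3 treats horizons, thermodynamics and time evolution. Section 4 derives the solutions and proves exhaustiveness, using field equations reduced in the appendix.

## 2. Action, field equations and solutions

Set $8\pi G=1$ and $n=D-2\geq2$. The action is

$$
I=\int d^Dx\sqrt{-g}\left[\frac{\Omega}{2}\mathcal R-\frac12(\partial\Phi)^2-V-\frac{n-1}{2}Y|\partial\psi|^2-\frac{n(n-1)}{4}Z\mathcal F^2\right],\qquad \Omega=1-\xi\Phi^2 . \tag{2.1}
$$

Here $V,Y,Z$ are functions of $\Phi$, and $V$ includes the cosmological constant. The fields $\psi^i$ take values in an $n$-dimensional Einstein space $(\Sigma,\hat g)$ with $\hat R_{ij}=(n-1)k\,\hat g_{ij}$ and $k=0,\pm1$. For $k=0$ we take $\Sigma$ flat, and the $\psi^i$ are the axions dual to the form fields of [6].

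The Einstein equations are

$$
\begin{aligned}
\Omega G_{\mu\nu}={}&\nabla_\mu\nabla_\nu\Omega+\partial_\mu\Phi\partial_\nu\Phi-g_{\mu\nu}\Big(\Box\Omega+\tfrac12(\partial\Phi)^2+V\Big)\\
&+(n-1)Y\Big(\partial_\mu\psi\cdot\partial_\nu\psi-\tfrac12g_{\mu\nu}|\partial\psi|^2\Big)+n(n-1)Z\Big(\mathcal F_{\mu\lambda}\mathcal F_\nu{}^\lambda-\tfrac14g_{\mu\nu}\mathcal F^2\Big).
\end{aligned}\tag{2.2}
$$

With coordinates $\theta^i$ on $\Sigma$, all our solutions have the form

$$
ds^2=-F\,dv^2+2\,dv\,dr+r^2\hat g_{ij}d\theta^id\theta^j,\qquad \psi^i=p\,\theta^i,\qquad \mathcal F=\frac{q}{Zr^n}\,dv\wedge dr, \tag{2.3}
$$

where $p=1$ if $k\neq0$. The scalar is written in terms of a function $\sigma$ as

$$
\Phi=\sigma^{-\Delta},\quad \Delta=\frac{2\xi}{1-4\xi}\quad(\xi\neq\tfrac14),\qquad\qquad \Phi=e^{-\sigma}\quad(\xi=\tfrac14). \tag{2.4}
$$

A prime denotes $d/d\sigma$. In both cases $\Omega''+\Phi'^2=0$.

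To specify the theory, fix a constant $b$ and define the following functions of $\Phi$, on a range where $x>0$ and $\Omega>0$:

$$
x=\sigma-b,\qquad \rho=x\,\Omega^{1/n},\qquad w=\frac{x\rho'}{\rho}=1+\frac{x\Omega'}{n\Omega}. \tag{2.5}
$$

For each $j\in\{0,2,2n\}$, choose constants $\mu_j,\alpha_j$ and a primitive $u_j(x)$, and define $K_j$, by

$$
u_j'=\frac{\rho^{\,j-n}}{x^2}\Big(\mu_j-\frac{2j}{n}\alpha_jx^{n+1}\Omega'\Big),\qquad K_j=xw\rho^{\,n-j}u_j+\frac2n\alpha_jx^{n+1}\Omega'. \tag{2.6}
$$

The couplings are

$$
V=-\frac{nK_0'}{2x^n},\qquad Y=\frac{K_2'}{(n-1)x^{n-2}}+k\Omega,\qquad \frac1Z=-\frac{x^nK_{2n}'}{n-1}. \tag{2.7}
$$

**Main result.** *Suppose that all the $\alpha_j$ vanish, or that all the $\mu_j$ vanish. Then (2.3) solves the theory (2.7) with*

$$
\sigma=a(v)\,r+b,\qquad F=r^2\left(u_0-\frac{p^2u_2}{R^2}+\frac{q^2u_{2n}}{R^{2n}}\right),\qquad R=r\,\Omega^{1/n}, \tag{2.8}
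$$

*where $a(v)$ is any positive solution of*

$$
\dot a=\alpha_0-\alpha_2\,p^2a^2+\alpha_{2n}\,q^2a^{2n}. \tag{2.9}
$$

The initial value of $a$, the charge $q$ and, for $k=0$, the axionic charge $p$ are independent integration constants. None of them appears in the action. The static case with $k=p=q=0$ is the family of [7].

For $u_0=1/\ell^2$ the potential is

$$
V=-\frac{1}{2\ell^2}\Big[n(n+1)\Omega+2(n+1)x\Omega'+x^2\Omega''\Big]-\alpha_0\Big[(n+1)\Omega'+x\Omega''\Big]. \tag{2.10}
$$

For $\xi\neq1/4$ this is a cosmological constant plus the stealth potential [16,17], a combination of $\Phi^2$, $\Phi^{1/2\xi}$ and $\Phi^{1/\xi-2}$. For $\alpha_0=0$ it is exactly the potential of [6], which we call $V_b$. We now list the most useful special cases, followed by three related families.

**Static black holes.** Take $\alpha_j=0$, $V=V_b$, $u_{2n}=1$ and $u_2=u_\infty+\mu\zeta$, where $\zeta'=-(n-1)\rho^{2-n}/x^2$. When $\Phi$ decays we fix $\zeta(\infty)=0$. Then

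$$
F=\frac{r^2}{\ell^2}-\frac{p^2(u_\infty+\mu\zeta)}{\Omega^{2/n}}+\frac{q^2}{\Omega^2r^{2n-2}},\qquad M\equiv\mu\,p^2a^{1-n}. \tag{2.11}
$$

The constant $a$ can be traded for the mass parameter $M$. In four dimensions,

$$
F=\frac{r^2}{\ell^2}-\frac{u_\infty p^2+M/r}{\Omega}+\frac{q^2}{\Omega^2r^2},\qquad Y=\big[w(u_\infty x+\mu)\big]'+k\Omega,\qquad \frac1Z=\frac{2w^2-w-xw'}{\Omega}.
$$

**Time-dependent black holes.** Take $\mu_j=\alpha_2=\alpha_{2n}=0$, $u_2=u_{2n}=1$, and the potential (2.10). The solution is elementary in every dimension:

$$
\sigma=\alpha_0\,v\,r+b,\qquad F=\frac{r^2}{\ell^2}-\frac{p^2}{\Omega^{2/n}}+\frac{q^2}{\Omega^2r^{2n-2}}. \tag{2.12}
$$

**Minimally coupled Maxwell field.** One can keep $Z=1$ and $V=V_b$ by accepting a constraint $q^2=\nu p^2a^{2-2n}$, with $\nu$ a coupling constant. A static solution with $\sigma=ar+b$ is then

$$
F=\frac{r^2}{\ell^2}-\frac{p^2u}{\Omega^{2/n}},\qquad u'=-(n-1)\frac{\mu-2\nu x^{1-n}}{x^2\rho^{\,n-2}},\qquad Y=\frac{\big[x^2\rho^{-n}(\rho^{2n-2}u)'\big]'}{2(n-1)^2x^{n-2}}+k\Omega. \tag{2.13}
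$$

For $n=2$ and $k=0$, take $u=P/x^2$ with $P=x^2+\mu x-\nu$, so that $Y=1+\frac12(P\Omega'/\Omega)'$. This is the main solution of [6]. In the notation of that paper, $P=\sigma^2-2\sigma_2\sigma+\sigma_1/(2-8\xi)$ and $\epsilon=(1-4\xi)^{-2}/Y$. Equation (2.13) extends it to all $D$ and $k$, and allows electric charge at $\xi=1/4$.

**Curved horizons without axions.** Let $Y=0$, $k=\pm1$, $V=V_b$ and $q^2=\nu a^{2-2n}$. Define the elementary function $J$ by $J'=(n-1)\Omega x^{n-2}$, and set $H=(J-J_-)(J-J_+)$ with constants $J_\pm$. A static solution with $\sigma=ar+b$ is

$$
F=\frac{r^2}{\ell^2}+\frac{kH}{\Omega^2x^{2n-2}},\qquad \frac\nu Z=k\,\Omega\,x^{2n-2}\Big[1-(n-1)\,\partial_J\big(H\,\partial_J\ln\rho\big)\Big]. \tag{2.14}
$$

Here $1/\ell^2$ may have either sign or vanish. For $D=4$, $\xi=1/6$, $J=\sigma+1/(6\sigma)$ and $J_\pm=\pm\sqrt{2/3}$, the coupling $Z$ is constant and we recover the conformal black holes of [2,3].

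**A time-dependent solution with $Z=1$.** In four dimensions, with $k=0$, $\ell=1$ and $V=V_b$, take

$$
Y=\frac{\Omega-\gamma Y_1}{1-\gamma},\qquad Y_1=1+\frac12\Big(\frac{x^2\Omega'}{\Omega}\Big)',\qquad 0<\gamma<1. \tag{2.15}
$$

For any constants $\kappa$ and $a_0$, a solution is

$$
\sigma=b+a_0e^{\kappa v}(r+\kappa),\qquad F=r^2-\kappa^2+\frac{\gamma\kappa^2}{\Omega}\Big(1+\frac\kappa r\Big)^2,\qquad p^2=(1-\gamma)\kappa^2,\quad q^2=\gamma\kappa^4. \tag{2.16}
$$

This theory differs from one of those in [6] only by the term proportional to $\Omega$ in $Y$.

## 3. Analysis of the solutions

From now on in this section $0<\xi\leq1/4$, so that $\Phi$ decays at infinity. Statements involving $\Delta$ assume $\xi<1/4$. We call a region *ghost free* if $\Omega$, $Y$ and $Z$ are positive there.

### 3.1 General comments

Since $\Omega'>0$, we have $w>1$, and $\rho$ increases from $0$ to $\infty$. The fields are smooth wherever $r>0$ and $\Omega>0$.

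Future-directed causal curves of (2.3) obey $dv\geq0$ and $dr\leq\frac12F\,dv$. Suppose that, for all $v\geq v_0$, we have $F<0$ at some radius $r_1$, while $F/r^2$ has a positive lower bound for $r\geq r_2$. Then nothing escapes from $r\leq r_1$, whereas outgoing rays from $r\geq r_2$ reach infinity. An event horizon therefore lies in between.

Now let $a\to\infty$ in (2.11) at fixed $M$, which means $|\mu|\to\infty$. Uniformly on $r\geq r_1>0$, we find $\Omega\to1$, $Z\to1$ and $Y\to u_\infty+k$. Likewise $F/r^2$ converges to its value for the bald solution [18,19],

$$
F_0=\frac{r^2}{\ell^2}-u_\infty p^2-\frac{M}{r^{n-1}}+\frac{q^2}{r^{2n-2}}. \tag{3.1}
$$

Choose $u_\infty+k>0$ and any nonextremal black hole (3.1) with $M\neq0$. For large $|\mu|$, with $\mu M>0$, the solution (2.11) is then a black hole with a smooth, ghost-free exterior. These conditions are open. In a fixed theory they thus hold on an open set of $(M,p,q)$ if $k=0$, and of $(M,q)$ if $k=\pm1$.

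### 3.2 Thermodynamics

Set $\ell=1$ in (2.11), and define

$$
B(R)=R^2+q^2R^{2-2n},\qquad \lambda=w\,\Omega^{-1/n}>1 .
$$

In this subsection and the next, $R$ and $x$ denote horizon values unless stated otherwise. They satisfy

$$
B(R)=p^2\big(u_\infty+\mu\zeta(x)\big),\qquad \rho(x)=aR. \tag{3.2}
$$

The temperature $T=\partial_rF/4\pi$, the Wald entropy density [20], and the electrostatic potential $\varphi=\int^\infty_{r_h} q\,dr/(Zr^n)$ are

$$
4\pi T=\lambda B_R+\frac{(n-1)M}{R^n},\qquad S=2\pi R^n,\qquad \varphi=\frac{\lambda q}{(n-1)R^{n-1}}, \tag{3.3}
$$

where $B_R=dB/dR$. The integral for $\varphi$ follows at once from (2.7).

Vary (3.2) at fixed $p$, using $w\,dx/x=da/a+dR/R$. After multiplication by $\lambda$ we get

$$
\lambda B_R\,dR+2\lambda qR^{2-2n}dq=-(n-1)MR^{1-n}\Big(\frac{da}{a}+\frac{dR}{R}\Big).
$$

Since $dM=-(n-1)M\,da/a$, this is the first law

$$
dE=T\,dS+\varphi\,dQ,\qquad E=\frac n2M,\qquad Q=n(n-1)q. \tag{3.4}
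$$

For $2\Delta>n-1$, $M$ is also the coefficient of $-r^{1-n}$ in $F$.

### 3.3 The phase transition

Take $k=0$, $u_\infty=1$ and $\Delta>(n-1)/2$, which is the unitarity bound of the dual theory. If $\Delta\geq(n+1)/2$, the hairy and bald solutions both obey the source-free Dirichlet condition. Otherwise both obey a scale-invariant Neumann or mixed condition, as in [5]. The condensate is proportional to $a^{-\Delta}$.

Fix $p$ and $q$ such that the interval $\{B<p^2\}=(R_-,R_c)$ is not empty. The bald black hole with $M=0$ then has radius $R_c$ and temperature $T_c=B_R(R_c)/4\pi$.

*Let $\mu=-m$, with $m$ larger than a constant depending only on $\xi$, $b$ and $D$. Then:*

- *(a) Every black hole (2.11) has a ghost-free exterior and $T<T_c$.*
- *(b) For every $0<T<T_c$, one of them has temperature $T$ and lower free energy than the bald black hole with the same $T$, $p$ and $q$.*
- *(c) The transition is continuous. As $T\to T_c$, the condensate scales as $(T_c-T)^{\Delta/(D-3)}$, and the free energy difference as $(T_c-T)^{1+2\Delta/(D-3)}$.*

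To prove this, define $x_*$ by $m\zeta(x_*)=1$, so that $x_*\to\infty$ as $m\to\infty$. At large $x$ we have $\zeta\sim x^{1-n}$, $\lambda-1=O(x^{-2\Delta})$, $w\to1$ and $xw'\to0$. We can therefore choose $m\geq2$ such that, for all $x\geq x_*$,

$$
\lambda-1\leq\zeta,\qquad (xw\rho^{\,n-2})'>0,\qquad (xw\rho^{-n})'<0. \tag{3.5}
$$

By (3.2), every zero of $F$ has $x>x_*$ and $R\in(R_-,R_c)$. Conversely, each such $R$ determines $x$ and $a$ uniquely. The corresponding mass is

$$
M(R)=\frac{M_0(R)}{\zeta\rho^{\,n-1}},\qquad M_0(R)=(B-p^2)R^{n-1},
$$

where $M_0$ is the mass of the bald solution with the same entropy. Moreover,

$$
\rho^{1-n}-\zeta=(n-1)\int_x^\infty(\lambda-1)\,\rho^{2-n}\frac{dx}{x^2}>0. \tag{3.6}
$$

Hence $M(R)<M_0(R)<0$ inside the interval, and both vanish at its ends.

*Proof of (a).* For $x>x_*$, the function $u_2=1-m\zeta$ is positive and increasing. Equations (2.7) and (3.5) then give $Y,Z>0$. If $B_R\leq0$, then (3.3) gives $T<0$, so the zero is not an event horizon. If $B_R>0$, use $\lambda-1\leq\zeta=(p^2-B)/(mp^2)$, $B_R\leq2R$ and $R^2<p^2$ to find

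$$
4\pi T<B_R+\Big(\frac2m-n+1\Big)\frac{p^2-B}{R}\leq B_R(R)<4\pi T_c. \tag{3.7}
$$

The last step uses the convexity of $B$.

*Proof of (b).* At fixed $T$, define $\mathcal G(R)=\frac n2M(R)-2\pi TR^n$, and define $\mathcal G_0$ in the same way from $M_0$. The bald temperature $T_0$ is given by

$$
4\pi T_0(R)=(n+1)R-(n-1)\big(p^2/R+q^2R^{1-2n}\big).
$$

It is strictly increasing, negative near $R_-$, and equal to $T_c$ at $R_c$. So $\mathcal G_0$ has a unique minimum at some $R_T\in(R_-,R_c)$, and $\mathcal G_0(R_T)$ is the bald free energy.

Now $\mathcal G<\mathcal G_0$ inside the interval, with equality at its ends. The minimum of $\mathcal G$ is therefore attained in the interior and lies below $\mathcal G_0(R_T)$. By (3.4), the minimizer has temperature $T$. It is the outermost zero of $F$, because a larger zero of the same solution would have the same $M$ and a smaller $\mathcal G$.

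*Proof of (c).* By (3.7), $T\to T_c$ forces $R\to R_c$, where $x^{1-n}$ is asymptotically proportional to $R_c-R$. Equations (3.3) and (3.6) give $T-T_0(R)=O(x^{-2\Delta})=o(R_c-R)$. Thus $R_c-R$, like $R_c-R_T$, is asymptotically proportional to $T_c-T$. The first exponent follows from $a=\rho/R$.

The free energy difference lies between the values of $\mathcal G-\mathcal G_0$ at the two minimizers. By (3.6), both values are of order $(T_c-T)\,x^{-2\Delta}$, which gives the second exponent. $\square$

The exponents differ from mean-field values because the couplings contain general powers of $\Phi$, a mechanism known from holographic superconductors [21].

### 3.4 Spherical black holes without axions

Take $k=1$, $b=0$, $\nu>0$ and $\xi<1/4$ in (2.14), with $0<J_-<J_+$. Put $s=2\Delta/(n-1)$, and assume first that $s\neq1$. We can then choose $J=x^{n-1}\big(1-\xi\Phi^2/(1-s)\big)$.

The function $\omega=\ln(\rho^{\,n-1}/J)$ is analytic in $J^{-s}$ near zero, with leading term $\Delta J^{-s}/(2n(1-s))$. For $J\geq J_-$ and fixed $J_+/J_-$, the bracket in (2.14) equals

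$$
\frac{J_+J_-}{J^2}-\partial_J(H\partial_J\omega)=\frac{J_+J_-}{J^2}+\frac{\Delta^2J^{-s}}{n(n-1)}+O(J^{-2s})+O(J_+J^{-1-s}).
$$

Since $2J_+J^{-1-s}\leq J^{-s/2}(J_+^2J^{-2}+J^{-s})$, this is positive when $J_-$ is large. For $s=1$, take $J=x^{n-1}-(n-1)\xi\ln x$. The error terms then acquire powers of $\ln J$, and the conclusion is the same. Thus $\Omega$ and $Z$ are positive on $J\geq J_-$.

If $1/\ell^2=0$, the potential vanishes, $F\to1$ at infinity, and $J=J_+$ is a nondegenerate event horizon for every $a$. Unlike in the BBMB solution, the scalar is finite there. The cosmological term in $F$ is $x^2/(a^2\ell^2)$, so this simple zero persists for large $a$ and either sign of $\ell^2$. For $\ell^2<0$ there is also a cosmological horizon, and the solution is asymptotically de Sitter.

Removing the axions has a cost: $Z$ is generally not smooth at $\Phi=0$, and it tends to zero there when $\Delta<D-3$.

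### 3.5 Time-dependent black holes

We take $k=0$ and $\ell=1$. In the first two examples, $p$ and $q$ are as in section 3.3.

**Decay at the critical point.** Let $\alpha_0>0$ in (2.12). As $v\to\infty$, the solution converges uniformly on $r\geq r_1$ to the bald black hole at $T_c$. By section 3.1, from some time onward it is a black hole with a ghost-free exterior. The hair decays as a power law,

$$
\Phi\simeq(\alpha_0\,v\,r)^{-\Delta}.
$$

This is an exact, fully backreacted example of critical slowing down.

**Growth of hair.** Let $\Delta>1/2$, and switch on $\alpha_2>0$ as well. Equations (2.6) and (2.9) are solved by

$$
u_2=1+2\alpha_2\int_x^\infty x\,(\Omega^{2/n})'dx,\qquad a=a_*\coth\frac{\alpha_0v}{a_*},\qquad a_*^2=\frac{\alpha_0}{\alpha_2p^2}.
$$

The solution is bald at $v=0$ and relaxes exponentially to a static hairy black hole. Since $a\geq a_*$, for large $\alpha_0$ it stays uniformly close to the bald solution on $r\geq r_1$. It therefore has an event horizon and a ghost-free exterior for all $v>0$. Away from conformal coupling, $Y$ contains a term $\Phi^{2-1/\Delta}$, which is what lets the hair leave zero in finite time.

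**Transition between two bald black holes.** In (2.16), take $\kappa,a_0>0$. Choose $b$ so that $\Omega_b\equiv\Omega|_{\sigma=b}>0$, and let $\gamma<\Omega_b/12$. For all real $v$ and all $r>0$ we have $\sigma>b$, so $\Phi$ is bounded and $\Omega_b<\Omega<1$. Also,

$$
F\big|_{r=\kappa/2}=\Big(\frac{9\gamma}{\Omega}-\frac34\Big)\kappa^2<0,\qquad F>r^2-\kappa^2 .
$$

There is thus an event horizon at all times. Since $Y_1$ is bounded on $\sigma\geq b$, the whole spacetime is ghost free for small $\gamma$.

At fixed $r$, the solution tends to a charged black hole with constant scalar $\Phi|_{\sigma=b}$ as $v\to-\infty$. As $v\to+\infty$ it tends to another one with $\Phi=0$. In between, a scalar domain wall falls in from infinity and is absorbed, leaving a tail $\Phi\propto e^{-\Delta\kappa v}(r+\kappa)^{-\Delta}$.

**Boundary conditions.** Let $\Delta>(n+1)/2$, that is, $\xi>(D-1)/4D$. In all three examples $\Phi$ contains only the normalizable mode, and

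$$
F=r^2-p^2-Mr^{1-n}+o(r^{1-n}).
$$

Here $M=0$ in the first two examples and $M=-2\gamma\kappa^3$ in the third. The evolution is not driven from the boundary, and the mass is conserved.

## 4. Derivation of the action and the solutions

The Maxwell equation holds identically on (2.3). So does the $\psi$ equation, because the projection of a warped product onto its fibre is harmonic and $\partial Y\cdot\partial\psi=0$. The $\Phi$ equation follows from the Bianchi identity wherever $d\Phi\neq0$. It remains to solve (2.2).

The $rr$ component forces $\sigma=a(v)r+\beta(v)$. Write

$$
f=F/r^2,\qquad W=r^n\Omega=R^n,\qquad \mathcal Y=p^2Y-k\Omega .
$$

As shown in the appendix, the other components are

$$
\partial_r\big(r^2W_rf+2W_v\big)=-2Vr^n-n(n-1)\Big(\mathcal Y r^{n-2}+\frac{q^2}{Zr^n}\Big), \tag{4.1}
$$

$$
\partial_r\big(r^2Wf_r\big)-2\dot\beta\,r^{n-1}\Omega'=2(n-1)\Big(\mathcal Yr^{n-2}+\frac{nq^2}{Zr^n}\Big), \tag{4.2}
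$$

$$
W_rf_v-W_vf_r+2r^{n-2}\Omega'\big(\sigma_{vv}-\dot\beta\,rf\big)=0. \tag{4.3}
$$

### 4.1 The main family

Here $\beta=b$ is constant, so $x=ar$, $\rho=aR$, $rW_r=nwW$ and $W_v=\dot a\,r^{n+1}\Omega'$. Put $(c_0,c_2,c_{2n})=(1,-p^2,q^2)$. Then $f=\sum c_ju_jR^{-j}$ and $\dot a=\sum c_j\alpha_ja^j$. The definitions (2.6) give

$$
r^2W_rf+2W_v=n\sum_jc_ja^{j-n-1}K_j,\qquad r^2Wf_r=\sum_jc_ja^{j-n-1}(\mu_j-jK_j).
$$

Apply $\partial_r=a\,\partial_x$ and use $a^{j-n}=r^{n-j}x^{j-n}$. With the couplings (2.7), equations (4.1) and (4.2) hold term by term.

The operator $W_r\partial_v-W_v\partial_r$ annihilates $R$ and sends $x$ to $n\dot aW$. Using $\ddot a=(\dot a/a)\sum jc_j\alpha_ja^j$, we obtain

$$
W_rf_v-W_vf_r=n\dot aW\sum_jc_jR^{-j}u_j'=\frac{n\dot a}{a^nx^2}\sum_jc_j\mu_ja^j-2r^{n-1}\Omega'\ddot a .
$$

Since $\sigma_{vv}=\ddot a\,r$, equation (4.3) reduces to

$$
\Big(\sum_jc_j\alpha_ja^j\Big)\Big(\sum_jc_j\mu_ja^j\Big)=0. \tag{4.4}
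$$

This proves the main result. The only property of the profile that we used is $\Omega''+\Phi'^2=0$. The construction therefore extends to any coupling function $\Omega(\Phi)$, with $\Phi(\sigma)$ a monotonic solution of that equation.

### 4.2 Exhaustiveness

*Let $k=0$, $0<\xi<1/4$ and $2\Delta\neq n$, so that the coupling is not conformal. Suppose a theory (2.1) has solutions (2.3) extending to $r=\infty$, with $\sigma=a(v)r+b$, $a>0$ and $b$ fixed. Suppose also that the values of $(a,p,q)$ that occur fill an open set. Then, for large $x$, the couplings are (2.7) and the solutions are (2.8)–(2.9), with all $\alpha_j=0$ or all $\mu_j=0$. Moreover, $Z$ is not constant.*

Put $y=p^2a^2$ and $z=q^2a^{2n}$. At each instant, (4.1) and (4.2) read

$$
\begin{aligned}
\big[x^2(\rho^n)'f+2\dot a\,x^{n+1}\Omega'\big]'&=-2Vx^n-n(n-1)\big(yYx^{n-2}+zx^{-n}/Z\big),\\
\big[x^2\rho^nf'\big]'&=2(n-1)\big(yYx^{n-2}+nzx^{-n}/Z\big).
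\end{aligned}\tag{4.5}
$$

This system is linear in the pair $(f,\dot a)$, and it is solvable on an open set of $(y,z)$. Taking differences of solutions gives three pairs, each solving (4.5) with only one of the sources $V$, $Y$, $1/Z$. Label them $j=0,2,2n$ and write them as $(u_j\rho^{-j},\alpha_j)$, with an overall minus sign for $j=2$.

For the $j$th pair, the source cancels in the second equation plus $j/n$ times the first. Integrating this combination gives (2.6), with $\mu_j$ the integration constant. The first equation then gives (2.7).

It remains to show that $(f,\dot a)$ is unique and that $Z$ is not constant. Both follow if the system

$$
\big[x^2(\rho^n)'f+2\alpha x^{n+1}\Omega'\big]'=-(n-1)\tau x^{-n},\qquad \big[x^2\rho^nf'\big]'=2(n-1)\tau x^{-n},
$$

with constants $\alpha$ and $\tau$, forces $f=\alpha=\tau=0$. Define $I_l=\int_x^\infty x^{-l-1}\Omega^{-1}dx$. The second equation gives $f=f_\infty+c\,I_{n+1}+2\tau I_{2n}$. The first says that

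$$
x^2(\rho^n)'f+2\alpha x^{n+1}\Omega'-\tau x^{1-n}
$$

is constant. At large $x$,

$$
x^2(\rho^n)'I_l=\frac nl\,x^{n+1-l}\left[1+\frac{2\Delta\xi\,(l+2\Delta-n)}{n(l+2\Delta)}\,x^{-2\Delta}+o(x^{-2\Delta})\right].
$$

Up to additive constants, the functions multiplying $f_\infty$, $\alpha$, $c$ and $\tau$ are therefore asymptotic to nonzero multiples of $x^{n+1}$, $x^{n-2\Delta}$, $x^{-2\Delta}$ and $x^{1-n-2\Delta}$. These exponents are distinct and nonzero, so all four coefficients vanish.

Finally, the two factors in (4.4) are affine in $(y,z)$. Their product vanishes on an open set, so one of them vanishes identically. $\square$

### 4.3 The related families

For a static solution with $V=V_b$, write $f=\ell^{-2}+h$. Equation (4.3) is trivial, and $h$ obeys (4.1) and (4.2) with $V=0$. Adding $2/n$ times (4.1) to (4.2), and then twice (4.1) to (4.2), gives the equivalent pair

$$
\partial_r\big[r^2R^{n-2}\partial_r(R^2h)\big]=\frac{2(n-1)^2q^2}{Zr^n},\qquad \partial_r\big[r^2R^{-n}\partial_r(R^{2n}h)\big]=-2(n-1)^2\mathcal Yr^{n-2}. \tag{4.6}
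$$

For $Z=1$, the first equation integrates to $R^2h=-p^2u$, and the second gives $Y$. This is (2.13).

For $Y=0$, the second equation becomes $\partial_J^2(R^{2n}h)=2ka^{2-2n}$, which is solved by $R^{2n}h=ka^{2-2n}H$. Then $r^2W_rh=n(n-1)k\,a^{1-n}H\,\partial_J\ln\rho$, and (4.1) gives $Z$. This is (2.14).

For (2.16), we have $a=a_0e^{\kappa v}$, $x=a(r+\kappa)$, $\dot\beta=\kappa^2a$, $\sigma_{vv}=\kappa^2x$ and $W_v=\kappa r^2x\Omega'$. Split $f=f_s+h$, with $f_s=1-\kappa^2/r^2$ and $Wh=\gamma\kappa^2(1+\kappa/r)^2$. The pair $(f_s,\sigma)$ is the planar analogue of the time-dependent stealth of [16,17], and $h$ is a Kerr–Schild term as in [6]. We find

$$
r^2W_rf_s+2W_v=2r(r^2-\kappa^2)\Omega+r^2(r+\kappa)x\Omega',\qquad r^2W\partial_rf_s=2\kappa^2r\Omega,
$$

$$
r^2W_rh=\gamma\kappa^2\Big[\frac{2(r+\kappa)^2}{r}+\frac{x^2\Omega'}{a\Omega}\Big],\qquad r^2Wh_r=-2\gamma\kappa^3\Big(1+\frac\kappa r\Big)-r^2W_rh .
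$$

The left sides of (4.1) and (4.2) are then

$$
-2V_br^2-2\kappa^2(\Omega-\gamma Y_1)-\frac{2\gamma\kappa^4}{r^2}\qquad\text{and}\qquad 2\kappa^2(\Omega-\gamma Y_1)+\frac{4\gamma\kappa^4}{r^2},
$$

as required. Equation (4.3) holds because

$$
W_rf_v-W_vf_r=2\kappa^2\Omega'\Big(arh-\frac{\kappa x}{r}\Big)=-2\Omega'\big(\sigma_{vv}-\dot\beta rf\big).
$$

## 5. Conclusions

Exact black holes with arbitrary $\xi$ need not be four-dimensional, planar or static, and their charges need not be constrained. The reason is that, for the stealth profile, the field equations split into three linear problems, sourced by the potential, the axions and the Maxwell field, together with the single condition (4.4). The resulting family gives an exactly solvable phase transition at finite density for any scalar dimension above the unitarity bound. It also gives exact nonlinear evolution at fixed mass.

As in earlier constructions, the couplings are special and were chosen for solvability. For $\xi<0$ and $\xi>1/4$ the solutions remain exact, but the scalar does not decay and we have not studied their global structure. Section 3.3 compares two explicit branches and does not exclude other phases. Linear stability also remains open.

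## Appendix A. Reduction of the field equations

Let $A,B$ label the $(v,r)$ plane. For a function $X(v,r)$ on the metric (2.3),

$$
\Box_2X\equiv\nabla^A\nabla_AX=\partial_r(FX_r+2X_v),\qquad \nabla^i\nabla_jX=\frac{FX_r+X_v}{r}\,\delta^i_j .
$$

The mixed components of (2.2) vanish, and its $\Sigma$ block is proportional to $\hat g_{ij}$. Four equations remain. The warped product formulas give

$$
G^A{}_A=\frac{n\,\Box_2r}{r}+\frac{n(n-1)(F-k)}{r^2},\qquad G_{AB}N^AN^B=-\frac nr\,N^AN^B\nabla_A\nabla_Br,
$$

$$
\tfrac12G^A{}_A-G^i{}_i=-\frac{r^2f_{rr}+(n+2)rf_r}{2}-\frac{(n-1)k}{r^2}\qquad(\text{no sum on } i),
$$

where $N$ is any null vector in the $(v,r)$ plane.

For $N=\partial_r$, equation (2.2) gives $\Omega_{rr}+\Phi_r^2=0$. By (2.4) this is $\Omega'\sigma_{rr}=0$, so $\sigma=a(v)r+\beta(v)$. Equation (2.4) also implies

$$
\nabla_\mu\nabla_\nu\Omega+\partial_\mu\Phi\,\partial_\nu\Phi=\Omega'\,\nabla_\mu\nabla_\nu\sigma .
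$$

In the trace of (2.2) over the $(v,r)$ plane, $(\partial\Phi)^2$ cancels. The derivatives of $r$ and $\Omega$ combine into $r^{-n}\Box_2W$, which gives (4.1).

Half of this trace minus the $ii$ component is

$$
\Omega\big(\tfrac12G^A{}_A-G^i{}_i\big)=\Omega'\Big(\frac{ar^2f_r}{2}-\frac{\dot\beta}{r}\Big)-\frac{(n-1)p^2Y}{r^2}-\frac{n(n-1)q^2}{Zr^{2n}} .
$$

Multiplying by $-2r^n$ gives (4.2).

Finally, take $N=\partial_v+\frac12F\partial_r$, which obeys $\nabla_NN=\frac12F_rN$. Then

$$
N^AN^B\nabla_A\nabla_Br=\tfrac12F_v,\qquad N^AN^B\nabla_A\nabla_B\sigma=\sigma_{vv}+\dot aF+\tfrac12\big(aF_v-\sigma_vF_r\big).
$$

The corresponding component of (2.2) is

$$
W_rF_v-W_vF_r+2r^n\Omega'(\sigma_{vv}+\dot aF)=0 .
$$

Substituting $F=r^2f$ gives (4.3).
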